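\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\Bel}{Bel}

\begin{document}

\title{Cox's Theorem without Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cox's theorem says that degrees of plausibility which obey a rule for conjunction and a rule for negation are rescaled probabilities. Paris proved it under a density axiom, and Halpern showed that without this axiom it fails on a finite domain. Halpern asked whether the axiom can be weakened, and whether stronger assumptions give the theorem in finite settings. We show that for twice continuously differentiable rules with nondegenerate derivatives, the theorem holds as soon as there are infinitely many disjoint non-null events. With $n$ such events and one more derivative, it holds up to an error of order $1/n$. For analytic rules it holds exactly on all sufficiently large finite domains. Differentiability is essential: the theorem fails on an infinite domain even when conjunction is multiplication and negation is Lipschitz.
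\end{abstract}

\maketitle

\section{Introduction}

One of the standard arguments that degrees of belief should be probabilities is due to \citet{cox}. Suppose that the plausibility of ``not $A$'' is some function $S$ of the plausibility of $A$. Suppose also that the plausibility of ``$A$ and $B$'' is some function $F$ of the plausibility of $B$ and the plausibility of $A$ given $B$. Cox concluded that, after a change of scale, plausibility is conditional probability. The argument does not refer to frequencies, bets or utilities, and it is the foundation of the treatment of probability in \citet{jaynes}.

Cox derives functional equations for $F$ and $S$ and then solves them. The derivation applies only to values that the plausibility actually takes, whereas the solution needs the equations to hold everywhere. \citet{paris} closed this gap with a \emph{density axiom}: every triple of numbers in $[0,1]$ can be approximated by the successive conditional plausibilities along a chain of four nested events. The axiom fails on every finite domain, and it fails for the geometric distribution with parameter $1/2$.

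\citet{halpernA} showed that some such assumption is needed. He constructed a plausibility on twelve states which obeys infinitely differentiable rules and is not a rescaled probability. He took the example to suggest that Cox's assumptions are insufficient on infinite domains as well, and he left open whether an appropriate strengthening gives the result on finite ones. \citet{halpernB} asks whether the density axiom can be weakened.

This paper answers these questions by a method that needs no equation at values the plausibility does not take. Fix events $A\subseteq B$ and let $x$ be the plausibility of $A$ given $B$. Let $T$ be an event outside $B$ which is very implausible but not null, and enlarge the condition to $B\cup T$. Counting $T$ against $A$ gives a slightly lower plausibility $x^-$, and counting it in favor of $A$ gives a slightly higher one, $x^+$. In the diagram below each arrow carries the plausibility of its tail given its head. The rule for conjunction says that both routes from $A$ to $B\cup T$ yield $x^-$.

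\begin{center}
\begin{tikzpicture}
\node (A) at (0,0) {$A$};
\node (B) at (4,0) {$B$};
\node (AT) at (0,-1.8) {$A\cup T$};
\node (BT) at (4,-1.8) {$B\cup T$};
\draw[->] (A)--(B) node[midway,above] {$x$};
\draw[->] (A)--(AT) node[midway,left] {$\alpha$};
\draw[->] (B)--(BT) node[midway,right] {$\beta$};
\draw[->] (AT)--(BT) node[midway,below] {$x^+$};
\draw[->,dashed] (A)--(BT) node[midway,above] {$x^-$};
\end{tikzpicture}
\end{center}

Now consider the position of $x$ between the two perturbed values,
\[
\rho=\frac{x-x^-}{x^+-x^-}.
\]
For a conditional probability, $\rho=x$. For a general plausibility with differentiable rules, we show that as $T$ becomes less plausible, $\rho$ tends to a function of $x$ alone, and that this function satisfies the sum and product rules. Implausible events exist in every large domain, so no density is required.

In Section \ref{sec:infinite} we prove that Cox's theorem holds whenever there are infinitely many disjoint non-null events. We assume that the rules are smooth and that their derivatives are nondegenerate. The change of scale is then explicit: it is $y\mapsto F_1(0,y)$, where subscripts denote partial derivatives. Section \ref{sec:interior} treats rules that are only continuously differentiable and may be singular at zero. A fixed function of the plausibility is still a conditional probability.

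Section \ref{sec:finite} turns to finite domains. We bound the distance from a probability in terms of the number $n$ of states alone, and the bound is of order $1/n$ for rules with one more derivative. We then show that if the rules are analytic, the theorem holds exactly for all large $n$, with no condition on derivatives.

Section \ref{sec:counter} gives counterexamples in which conjunction is ordinary multiplication. One of them has infinitely many states and a Lipschitz rule for negation. Thus Halpern's doubts about infinite domains are correct for continuous rules, but not for smooth nondegenerate ones. Section \ref{sec:rel} compares our hypotheses with the density axiom.

\subsection{Related Literature}

The closest earlier results are those of \citet{paris} and \citet{halpernA,halpernB}. As \citet{snow} pointed out, Cox himself assumed that his equations hold for all arguments. \citet{halpernB} states that version precisely, along with two others in which density is imposed on an extension of the domain or on a family of domains. \citet{vanhornA} also works with a density requirement.

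A second group of papers replaces density with assumptions of a different kind. \citet{arnborgA,arnborgB} require that a model can always be refined by a new event with a prescribed conditional plausibility. They obtain Cox's conclusion for finite models, and they observe that it can fail for infinite refinable ones. \citet{dupre} assign values to random quantities rather than events, and \citet{vanhornB} starts from invariance properties of propositional logic. Our results concern a single given plausibility. The domain is never extended, and no functional equation is assumed.

Several of our tools are borrowed. Measuring events against one reference event, and comparing two orders of conditioning, is the device behind the choice axiom of \citet{luce}. It is also how \citet{cmr} obtain a multiplicative equation for distortions that commute with conditioning. We use it, with a very implausible reference event, to obtain the product rule. Differentiating the associativity equation is Cox's own technique. For finite domains we rely on the theorem of \citet{kalton} on nearly additive set functions and on o-minimality \citep{driesA,driesB}. The counterexamples combine an obstruction of the type found by \citet{kps} with widely separated weights, as in \citet{halpernA}.

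\section{Infinite Domains}\label{sec:infinite}

Let $W$ be a set of states with an algebra of \emph{events}. A \emph{plausibility} assigns a number $\Bel(A|B)\in[0,1]$ to each event $A$ and nonempty event $B$, with $\Bel(A|B)=\Bel(A\cap B|B)$ and $\Bel(B|B)=1$. We write $\Bel(A)$ for $\Bel(A|W)$.

A pair of \emph{rules} $(F,S)$ consists of two continuous functions. The function $F:[0,1]^2\to[0,1]$ is strictly increasing in each argument on $(0,1]^2$, and satisfies $F(x,0)=F(0,x)=0$ and $F(x,1)=F(1,x)=x$. The function $S:[0,1]\to[0,1]$ is strictly decreasing, with $S(0)=1$ and $S(1)=0$. The rules in Halpern's example have all these properties.

\begin{definition}
A plausibility \emph{obeys} $(F,S)$ if, for all events $A\subseteq B\subseteq C$ with $B\neq\varnothing$,
\begin{align}
\Bel(B\setminus A|B)&=S(\Bel(A|B)),\label{eq:neg}\\
\Bel(A|C)&=F(\Bel(A|B),\Bel(B|C)).\label{eq:conj}
\end{align}
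It is \emph{probabilistic} if there are an increasing homeomorphism $g$ of $[0,1]$, called the \emph{scale}, and a finitely additive probability $P$ such that
\begin{equation}\label{eq:cox}
g(\Bel(A|B))\,P(B)=P(A\cap B)\qquad\text{for all $A$ and all $B\neq\varnothing$.}
\end{equation}
\end{definition}

Equations \eqref{eq:neg} and \eqref{eq:conj} are Cox's two axioms, and \eqref{eq:cox} is his conclusion.

An event $A$ is \emph{null} if $\Bel(A)=0$. The \emph{size} of a plausibility is the supremum of the number of pairwise disjoint non-null events. If all sets are events and no state is null, the size is the number of states. Null states cannot be counted, because any finite counterexample can be padded with them.

\begin{definition}
The rules $(F,S)$ are \emph{regular} if $F$ is twice continuously differentiable on $[0,1]^2$, $S$ is continuously differentiable on $[0,1]$, and for some $c>0$ and all $x,y$,
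\[
F_1(x,y)\geq cy,\qquad F_2(x,y)\geq cx,\qquad S'(x)\leq -c.
\]
\end{definition}

The smoothness here is of the kind Cox assumed. The inequalities are strict monotonicity in differential form. Since $F$ vanishes on the axes, $F_1$ must vanish at $y=0$ and $F_2$ at $x=0$, and we ask that they do so no faster than they must. Regularity does not require $F$ to be associative or commutative. For example, $F(x,y)=xy+\kappa xy(1-x)(1-y)$ and $S(x)=1-x$ are regular whenever $|\kappa|<1$.

Our first result removes the density axiom.\footnote{All proofs are in Appendix \ref{app}.}

\begin{theorem}\label{thm:infinite}
Let $(F,S)$ be regular. Every plausibility of infinite size that obeys $(F,S)$ is probabilistic, with scale $g(y)=F_1(0,y)$.
\end{theorem}

The scale has a simple meaning. Suppose that an event has a very small plausibility $u$ given $A$, and that $A$ has plausibility $y$. Then the event has unconditional plausibility $F(u,y)$, which is close to $u\,g(y)$. So the probability of $A$ is the factor by which it discounts its least plausible parts.

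The theorem makes no claim about $F$ and $S$ away from the values that occur. Those values may form a set of measure zero, and elsewhere $F$ need not be associative. This is why the usual proof cannot be adapted.

\section{Rules That Are Singular at Zero}\label{sec:interior}

Some natural rules are not regular. If $\Bel$ is the $r$th power of a conditional probability, then $F(x,y)=xy$ and $S(x)=(1-x^{1/r})^r$, which is regular only for $r=1$. The ratio $\rho$ from the introduction lets us dispense with all conditions at zero.

\begin{theorem}\label{thm:interior}
Suppose that $F$ is continuously differentiable on $(0,1]^2$ with positive partial derivatives, and that $S$ is continuously differentiable on $(0,1)$ with $S'<0$. Define $h(0)=0$, $h(1)=1$, and
\[
h(x)=\frac{F_2(x,1)\,|S'(x)|}{F_2(x,1)\,|S'(x)|+F_2(S(x),1)}\qquad(0<x<1).
\]
If a plausibility of infinite size obeys $(F,S)$, then $P(A)=h(\Bel(A))$ is a finitely additive probability with the same null events, and $h(\Bel(A|B))P(B)=P(A\cap B)$ for all $A$ and all $B\neq\varnothing$.
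\end{theorem}

In the example above $h(x)=x^{1/r}$, as it should be. The conclusion is weaker than that of Theorem \ref{thm:infinite} in one respect: we do not assert that $h$ is increasing. We have not determined whether the full conclusion of Theorem \ref{thm:infinite} holds for all smooth rules that are neither regular nor analytic.

\section{Finite Domains}\label{sec:finite}

A finite domain has a least plausible state, so the perturbation $T$ cannot be taken to the limit. It can still be made small. For regular rules, fix a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$, with $\omega(0)=0$ and $\omega(s)\geq s$, which is a modulus of continuity for both $F_{12}$ and $S'$. If $F$ is $C^3$ and $S$ is $C^2$, we can take $\omega$ linear.

\begin{theorem}\label{thm:approx}
Let $(F,S)$ be regular and let $g(y)=F_1(0,y)$. There is a constant $K$ such that, for every plausibility of finite size $n$ that obeys $(F,S)$, some finitely additive probability $P$ satisfies
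\[
\bigl|g(\Bel(A|B))\,P(B)-P(A\cap B)\bigr|\leq K\,\omega(1/n)\qquad\text{for all $A$ and all $B\neq\varnothing$.}
\]
In particular, the error is $O(1/n)$ if $F$ is $C^3$ and $S$ is $C^2$.
\end{theorem}

Neither $K$ nor $g$ depends on the plausibility. For given regular rules, therefore, all counterexamples on large domains are uniformly close to probabilities. We do not claim that the rate is optimal.

The error can be eliminated by strengthening smoothness. Call the rules \emph{analytic} if $F$ and $S$ extend to real analytic functions on neighborhoods of their domains. Regularity is not assumed in the next result.

\begin{theorem}\label{thm:analytic}
Let $(F,S)$ be analytic. There is an integer $N$ such that every plausibility of size at least $N$ that obeys $(F,S)$ is probabilistic. If such a plausibility exists, then $g(y)=F_1(0,y)$ is an increasing homeomorphism and, for all $x,y\in[0,1]$,
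\[
g(F(x,y))=g(x)g(y),\qquad g(S(x))=1-g(x).
\]
If $F$ and $S$ are polynomials, $N$ can be chosen to depend only on their degrees.
\end{theorem}

This is an exact form of Cox's theorem for a single finite domain, as sought in \citet{halpernA}. A pair of analytic rules is either the sum and product rules on another scale, or it can be obeyed only on domains of bounded size. The rules $F(x,y)=xy+\kappa xy(1-x)(1-y)$ and $S(x)=1-x$, with $0<|\kappa|<1$, are of the second kind.

\section{Counterexamples}\label{sec:counter}

In Halpern's example, $F$ cannot be associative. One might hope that associativity is all that is missing, although \citet{halpernB} doubts this. The next result shows that even $F(x,y)=xy$ is not enough.

\begin{theorem}\label{thm:counter}
Let $F(x,y)=xy$. In each of the following cases there is a plausibility, defined on all subsets of $W$ and with no null states, which obeys $(F,S)$ and is not probabilistic.
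\begin{enumerate}
\item $W$ has any given finite number $n\geq 18$ of states, and $S$ is a suitable polynomial with $S'<0$ on $[0,1]$.
\item $W$ is countably infinite, and $S$ is a suitable function whose difference quotients all lie within any given $\kappa\in(0,1)$ of $-1$.
\end{enumerate}
\end{theorem}

The rules in the first case are regular and analytic. So infinite size cannot be replaced by any fixed finite size in Theorem \ref{thm:infinite}, and $N$ must depend on the rules in Theorem \ref{thm:analytic}. The second case shows that ``continuously differentiable'' cannot be weakened to ``Lipschitz'' in the assumption on $S$ in Theorem \ref{thm:infinite}.

\section{Relationships}\label{sec:rel}

\subsection{The Density Axiom}

Density requires events of all relative magnitudes. In particular, it requires three disjoint events that are nearly equally plausible. Consider the probability on $\{1,2,\dots\}$ that gives weight $2^{-k}$ to state $k$. Of any three disjoint events, the one containing the smallest state carries at least half of their total weight. Density therefore fails, although the probabilities of events fill $[0,1]$. Theorem \ref{thm:infinite} covers this case, and every other countably infinite domain without null states.

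Theorem \ref{thm:infinite} and Paris's theorem are complementary, since the latter needs no derivatives. Theorem \ref{thm:counter} shows that one cannot give up both density and differentiability.

\subsection{Extending a Finite Domain}

\citet[Theorem 4]{halpernB} recovers Cox's conclusion on a finite domain by extending it to a domain that satisfies density, for instance by adding coin tosses. With regular rules, it is enough that the original domain be a non-null event in \emph{some} extension of infinite size. One applies Theorem \ref{thm:infinite} to the extension and conditions on the original domain. The new states need not be independent of the old ones, and their plausibilities need not take any prescribed values.

\appendix

\section{Proofs}\label{app}

We first record some consequences of the axioms. If $A\subseteq B$ and $B\ne\varnothing$, then $\Bel(A)=F(\Bel(A|B),\Bel(B))$, so $\Bel(A)$ is at most $\Bel(B)$ and at most $\Bel(A|B)$. If $B$ is non-null, then $\Bel(A|B)>0$ exactly when $A$ is non-null. By \eqref{eq:neg}, $\Bel(A|B)<1$ exactly when $B\setminus A$ is non-null.

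Suppose that $A\subseteq B$, that $T$ is disjoint from $B$, and that $A$, $B\setminus A$ and $T$ are non-null. Put
\begin{gather*}
x=\Bel(A|B),\qquad x^-=\Bel(A|B\cup T),\qquad x^+=\Bel(A\cup T|B\cup T),\\
\alpha=\Bel(A|A\cup T),\qquad \beta=\Bel(B|B\cup T).
\end{gather*}
Replacing $A$ by $B\setminus A$ replaces $(x^-,x,x^+)$ by $(S(x^+),S(x),S(x^-))$. Hence \eqref{eq:conj} gives
\begin{equation}\label{eq:square}
x^-=F(x,\beta)=F(\alpha,x^+),\qquad S(x^+)=F(S(x),\beta).
\end{equation}
Since $0<x<1$ and $\beta<1$, we have $x^-<x<x^+$. Let $\rho=(x-x^-)/(x^+-x^-)$. The corresponding ratio for $B\setminus A$ is
\begin{equation}\label{eq:rhoprime}
\rho'=\frac{S(x)-S(x^+)}{S(x^-)-S(x^+)}.
\end{equation}

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:infinite}:}
We prove quantitative estimates, which will also give Theorem \ref{thm:approx}. Let $\omega$ be as in Section \ref{sec:finite}, and let $M$ bound $|F_{12}|$ and $|S'|$. Below, $K$ denotes constants that depend only on the rules and on $\omega$. For nonnegative $a,b$, write $a\lesssim b$ if $a\leq Kb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. For $0\leq s\leq 1$, write $a\approx_s b$ if
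\[
e^{-K\omega(s)}b\leq a\leq e^{K\omega(s)}b.
\]
Such relations can be multiplied, divided and integrated, and $a\approx_s b$ implies $|a-b|\lesssim b\,\omega(s)$. By concavity of $\omega$,
\begin{equation}\label{eq:concave}
0<a\leq 1\ \text{ and }\ s\lesssim\varepsilon/a\qquad\text{imply}\qquad a\,\omega(s)\lesssim\omega(\varepsilon).
\end{equation}

\emph{Step 1: the rules when the first argument is small.}
Since $F$ vanishes on the axes,
\[
F_1(x,y)=\int_0^yF_{12}(x,t)\,dt,\qquad F_2(x,y)=\int_0^xF_{12}(t,y)\,dt.
\]
Thus $F_1(x,y)\asymp y$, $F_2(x,y)\asymp x$ and $F(x,y)\asymp xy$. Also $g'(y)=F_{12}(0,y)=\lim_{x\to0}F_2(x,y)/x$ lies in $[c,M]$. We have $g(0)=0$, and $g(1)=1$ because $F(x,1)=x$. So $g$ is an increasing homeomorphism of $[0,1]$.

For $u,y>0$, the numbers $F_2(u,y)/u$ and $g'(y)$ lie in $[c,M]$ and differ by at most $\omega(u)$. The same is true of $F_1(u,y)/y$ and $g(y)/y$. Integrating, for $y'\leq y$ and $u'\leq u$ we obtain
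\begin{align}
F(u,y)-F(u,y')&\approx_u u\,(g(y)-g(y')),\label{eq:E1}\\
F(u,y)-F(u',y)&\approx_u (u-u')\,g(y).\label{eq:E2}
\end{align}
In particular $F(u,y)\approx_u u\,g(y)$. If $\varphi$ is one of $g$, $S$ and $g\circ S$, then $|\varphi'|\asymp1$ and $\varphi'$ has modulus of continuity $K\omega$. Therefore
\begin{equation}\label{eq:E3}
|\varphi(x)-\varphi(x')|\approx_s|\varphi'(x_0)|\,|x-x'|
\end{equation}
whenever $x,x',x_0$ lie in an interval of length $\lesssim s$.

\emph{Step 2: implausible events exist.}
For disjoint events $A$ and $T$,
\begin{equation}\label{eq:incr}
\Bel(A\cup T)-\Bel(A)\asymp\Bel(T).
\end{equation}
This is trivial if $A\cup T$ is null. Otherwise put $y=\Bel(A\cup T)$ and $w=\Bel(T|A\cup T)$. The left side is $F(1,y)-F(S(w),y)\asymp(1-S(w))y\asymp wy$, and the right side is $F(w,y)\asymp wy$.

Suppose that there are $m\geq3$ disjoint non-null events, and put $\varepsilon=1/m$. By \eqref{eq:incr} their plausibilities have sum $\lesssim1$. So the three least plausible, $R$, $R'$ and $T$, each have plausibility $\lesssim\varepsilon$. Let $E=R\cup R'\cup T$. By \eqref{eq:incr}, changing an event inside $E$ changes its plausibility by $\lesssim\varepsilon$.

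Write $p(A|B)=g(\Bel(A|B))$ and $p(A)=g(\Bel(A))$.

\emph{Step 3: the product rule.}
We claim that for $A\subseteq B\neq\varnothing$,
\begin{equation}\label{eq:prod}
|p(A|B)\,p(B)-p(A)|\lesssim\omega(\varepsilon).
\end{equation}
Suppose first that $R\subseteq A$. Put $u=\Bel(R|A)$, so that $0<u\lesssim\varepsilon/\Bel(A)$. Put $v=\Bel(R|B)=F(u,\Bel(A|B))\leq u$. Computing $\Bel(R)$ through $A$ and through $B$ gives
\[
u\,p(A)\approx_uF(u,\Bel(A))=F(v,\Bel(B))\approx_u v\,p(B)\approx_u u\,p(A|B)\,p(B).
\]
The left side of \eqref{eq:prod} is therefore $\lesssim\Bel(A)\,\omega(u)$, and \eqref{eq:concave} applies.

In general, let $x=\Bel(A|B)$ and $y=\Bel(B)$. Let $\tilde x$ and $\tilde y$ be the same quantities for $A\cup R$ and $B\cup R$. Then $|\tilde y-y|\lesssim\varepsilon$ and $|F(\tilde x,\tilde y)-F(x,y)|=\Bel(A\cup R)-\Bel(A)\lesssim\varepsilon$. Hence $cy|\tilde x-x|\leq|F(\tilde x,y)-F(x,y)|\lesssim\varepsilon$. So adding $R$ to both events changes each term in \eqref{eq:prod} by $\lesssim\varepsilon\leq\omega(\varepsilon)$, and the claim follows.

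\emph{Step 4: the sum rule.}
We claim that for disjoint $A$ and $A'$,
\begin{equation}\label{eq:sum}
|p(A)+p(A')-p(A\cup A')|\lesssim\omega(\varepsilon).
\end{equation}
Changing $A$ and $A'$ inside $E$, we may assume that $R\subseteq A$, that $R'\subseteq A'$, and that $T$ is disjoint from $B=A\cup A'$. We use the notation of \eqref{eq:square}, together with
\[
u=\Bel(R|A),\qquad w=\Bel(T|A\cup T),\qquad s=\max\{u,w\}\lesssim\varepsilon/\Bel(A).
\]
Let $v=\Bel(R|B)=F(u,x)$ and $u^-=\Bel(R|A\cup T)=F(u,\alpha)$. Both are at most $u$. Computing $\Bel(R|B\cup T)$ through $A$, through $B$, and through $A\cup T$ gives
\begin{equation}\label{eq:three}
F(u,x^-)=F(v,\beta)=F(u^-,x^+).
\end{equation}

The first equality in \eqref{eq:three} shows that $F(u,x)-F(u,x^-)=F(v,1)-F(v,\beta)$. Apply \eqref{eq:E1} to both sides, use $v\approx_s u\,g(x)$, and cancel $u$:
\begin{equation}\label{eq:num}
g(x)-g(x^-)\approx_s g(x)\,(1-g(\beta)).
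\end{equation}

Next, \eqref{eq:three} shows that $F(u,x^+)-F(u,x^-)=F(u,x^+)-F(u^-,x^+)$. Apply \eqref{eq:E1} on the left and \eqref{eq:E2} on the right. Since $u-u^-=F(u,1)-F(u,\alpha)\approx_s u(1-g(\alpha))$, we get
\[
g(x^+)-g(x^-)\approx_s g(x^+)\,(1-g(\alpha)).
\]
Now $\alpha=S(w)$ and $\beta=S(w_B)$, where $w_B=\Bel(T|B\cup T)=F(w,x^+)$. Here $w_B\leq w$ and $w_B\approx_s w\,g(x^+)$. With $\gamma=|(g\circ S)'(0)|$, \eqref{eq:E3} gives $1-g(\alpha)\approx_s\gamma w$ and $1-g(\beta)\approx_s\gamma w_B$. Consequently
\begin{equation}\label{eq:den}
g(x^+)-g(x^-)\approx_s1-g(\beta).
\end{equation}

By \eqref{eq:square}, $x^+-x^-=F(1,x^+)-F(\alpha,x^+)\lesssim w\leq s$. Dividing \eqref{eq:num} by \eqref{eq:den} and applying \eqref{eq:E3} to $g$ therefore yields $\rho\approx_s g(x)=p(A|B)$. Since $p(A|B)p(B)\asymp\Bel(A)$, \eqref{eq:concave} gives
\[
p(B)\,|\rho-p(A|B)|\lesssim\omega(\varepsilon).
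\]

The same argument for $A'$ and $R'$ gives $\rho'\approx_{s'}p(A'|B)$ and $S(x^-)-S(x^+)\lesssim s'$, for some $s'\lesssim\varepsilon/\Bel(A')$. Thus $x^+-x^-\lesssim s'$. Applying \eqref{eq:E3} to $S$ in \eqref{eq:rhoprime} shows that $\rho'\approx_{s'}1-\rho$. Hence
\[
p(B)\,|1-\rho-p(A'|B)|\lesssim\omega(\varepsilon).
\]
Adding the last two displays gives $p(B)\,|p(A|B)+p(A'|B)-1|\lesssim\omega(\varepsilon)$. With \eqref{eq:prod}, this proves \eqref{eq:sum}.

\emph{Step 5: conclusion.}
If the size is infinite, then $m$ is arbitrary, so the left sides of \eqref{eq:prod} and \eqref{eq:sum} vanish. Since $p(W)=1$, the set function $P=p$ is a finitely additive probability satisfying \eqref{eq:cox}. $\Box$

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:interior}:}
We first find non-null events $T_k$ with $\Bel(T_k)\to0$. Suppose instead that every non-null event has plausibility at least $\delta>0$. Let $T$ be non-null and disjoint from $A$, and put $y=\Bel(A\cup T)\geq\delta$. Since $\Bel(T|A\cup T)\geq\delta$, we have $\Bel(A)\leq F(S(\delta),y)\leq y-\delta'$, where
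\[
\delta'=\min_{\delta\leq t\leq1}\bigl(t-F(S(\delta),t)\bigr)>0.
\]
The size is then at most $1/\delta'$, a contradiction.

For any event $A$, write $A_k=A\setminus T_k$. If $A$ is non-null, then $F(\Bel(A\cap T_k|A),\Bel(A))\leq\Bel(T_k)\to0$. Hence $\Bel(A\cap T_k|A)\to0$, so $\Bel(A_k|A)\to1$ and $\Bel(A_k)\to\Bel(A)$.

Now let $A\subseteq B$, with $A$ and $B\setminus A$ non-null, and put $x=\Bel(A|B)\in(0,1)$. For large $k$, define $x_k,x_k^\pm,\beta_k,\rho_k,\rho_k'$ from $(A_k,B_k,T_k)$ as at the start of this appendix. From $F(x_k,\Bel(B_k))=\Bel(A_k)$ and strict monotonicity, $x_k\to x$. Also $\Bel(T_k|B\cup T_k)\to0$, so $\beta_k\to1$. By \eqref{eq:square}, $x_k^\pm\to x$, and the mean value theorem gives
\[
\frac{x_k-x_k^-}{1-\beta_k}\to F_2(x,1),\qquad
\frac{x_k^+-x_k}{1-\beta_k}\to\frac{F_2(S(x),1)}{|S'(x)|}.
\]
Therefore
\begin{equation}\label{eq:rholimit}
\rho_k\to h(x)\in(0,1).
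\end{equation}
Applied to $B\setminus A$, this gives $\rho_k'\to h(S(x))$. By \eqref{eq:rhoprime} we also have $\rho_k'\to1-h(x)$. So
\begin{equation}\label{eq:hsum}
h(\Bel(A|B))+h(\Bel(B\setminus A|B))=1.
\end{equation}

Next let $A\subseteq B\subseteq C$, with $A$, $B\setminus A$ and $C\setminus B$ non-null. Put $y=\Bel(B|C)$ and $z=\Bel(A|C)$. Define $y_k,y_k^\pm$ from $(B_k,C_k,T_k)$, and $z_k,z_k^\pm$ from $(A_k,C_k,T_k)$. By \eqref{eq:conj},
\[
z_k=F(x_k,y_k),\qquad z_k^+=F(x_k^+,y_k^+),\qquad z_k^-=F(x_k^-,y_k^+)=F(x_k,y_k^-).
\]
Let $a=F_1(x,y)$ and $b=F_2(x,y)$, and write $\sim$ when the ratio of two sequences tends to $1$. Subtracting the two expressions for $z_k^-$ from $F(x_k,y_k^+)$ gives $a(x_k-x_k^-)\sim b(y_k^+-y_k^-)$. Using \eqref{eq:rholimit} for $y$ and then for $x$,
\begin{align*}
z_k-z_k^-&\sim b(y_k-y_k^-)\sim b\,h(y)(y_k^+-y_k^-)\\
&\sim a\,h(y)(x_k-x_k^-)\sim a\,h(x)h(y)(x_k^+-x_k^-).
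\end{align*}
On the other hand, $z_k^+-z_k^-\sim a(x_k^+-x_k^-)$. Dividing, and using \eqref{eq:rholimit} for $z$, we obtain
\begin{equation}\label{eq:hprod}
h(\Bel(A|C))=h(\Bel(A|B))\,h(\Bel(B|C)).
\end{equation}

If $B$ is non-null but one of $A$, $B\setminus A$ and $C\setminus B$ is null, then $x=0$, $x=1$ or $y=1$. Equations \eqref{eq:hsum} and \eqref{eq:hprod} then hold in these cases too, because $h(0)=0$ and $h(1)=1$. Take $C=W$. Then $P(A)=h(\Bel(A|B))P(B)$ and $P(A)+P(B\setminus A)=P(B)$ whenever $A\subseteq B$ and $B$ is non-null. Both identities are trivial for null $B$. Finally, $P(W)=1$, and $h$ vanishes only at $0$. $\Box$

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:approx}:}
The case $n<3$ is covered by taking $K\geq2$. For $n\geq3$, the estimates \eqref{eq:prod} and \eqref{eq:sum} hold with $\varepsilon=1/n$. Let $\delta\lesssim\omega(1/n)$ bound both left sides.

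\citet{kalton} prove the following. If $p$ is a real function on an algebra of sets, with $p(\varnothing)=0$ and $|p(A\cup A')-p(A)-p(A')|\leq\delta$ for disjoint $A,A'$, then there is a finitely additive signed measure $\mu$ with $|p-\mu|\leq45\delta$ everywhere.

In our case $p\geq0$, so $\mu\geq-45\delta$. The positive part $\mu^+(A)=\sup_{A'\subseteq A}\mu(A')$ is finitely additive and satisfies $0\leq\mu^+-\mu\leq45\delta$. Hence $|p-\mu^+|\leq90\delta$. If $90\delta<1$, then $P=\mu^+/\mu^+(W)$ is a probability with $|P-p|\leq180\delta$. If $90\delta\geq1$, any probability satisfies this bound. Combining it with \eqref{eq:prod} gives
\[
|p(A|B)P(B)-P(A\cap B)|\leq361\delta. \qquad\Box
\]

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:analytic}:}
Call a set \emph{definable} if it is definable in the real field expanded by restricted analytic functions. This structure is o-minimal \citep{driesA}. We use two consequences of cell decomposition \citep[Chapters 3 and 4]{driesB}. Let $Z\subseteq\mathbb R^d$ be definable.
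\begin{itemize}
\item There is an integer $k$ such that every fiber of $Z$ over $\mathbb R^{d-1}$ with at least $k$ points contains an interval. One $k$ serves for all members of a definable family.
\item The points whose fibers contain an interval form a definable set. If this set has nonempty interior, so does $Z$.
\end{itemize}
By induction on $d$, there is $k$ such that, if $Z$ contains a product of $d$ sets of $k$ points each, then $Z$ has nonempty interior.

Define two definable sets. Let $Z_0$ be the set of $(x,y,z)\in(0,1)^3$ with $F(F(x,y),z)=F(x,F(y,z))$. Let $Z_1$ be its image under the map
\[
\Phi(x,y,z)=\bigl(F(x,F(y,z)),\,F(y,z),\,z\bigr),
\]
which is continuous and injective on $(0,1)^3$. Let $Z_2$ be the set of $(a,b)$ with $0<a<b<1$ for which there are $x,x'\in[0,1]$ with
\[
F(x,b)=a,\qquad F(x',S(a))=S(b),\qquad F(S(x),b)=F(S(x'),S(a)).
\]
Choose $k$ as above for both $Z_1$ and $Z_2$, and put $N=3k+1$. For polynomial rules of bounded degree these sets belong to fixed definable families, so $N$ depends only on the degrees.

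Suppose that a plausibility of size at least $N$ obeys the rules. Taking successive unions of disjoint non-null events gives $U_1\subset\dots\subset U_{3k}$ whose plausibilities satisfy $0<a_1<\dots<a_{3k}<1$. For $i<j<l$, the point $(\Bel(U_i|U_j),\Bel(U_j|U_l),a_l)$ lies in $Z_0$ by \eqref{eq:conj}, and $\Phi$ maps it to $(a_i,a_j,a_l)$. For $i<j$, the pair $(a_i,a_j)$ lies in $Z_2$. To see this, take $x=\Bel(U_i|U_j)$ and $x'=\Bel(U_j^c|U_i^c)$; both sides of the last equation are then $\Bel(U_j\setminus U_i)$. Splitting the indices into three consecutive blocks of length $k$, we conclude that $Z_1$ and $Z_2$ have nonempty interior. So does $Z_0$.

By analyticity, $F$ is associative on all of $[0,1]^3$. Differentiating the associativity equation in $x$ at $x=0$ gives
\begin{equation}\label{eq:gmult}
g(F(y,z))=g(y)g(z).
\end{equation}
The function $g$ is analytic and nondecreasing, with $g(0)=0$ and $g(1)=1$. It is therefore strictly increasing.

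We check that $g'>0$ on $[0,1]$. Differentiating \eqref{eq:gmult} in $y$ at $y=1$ gives $g'(z)F_1(1,z)=g'(1)g(z)$. Since $F_1(1,1)=1$, the equality $g'(1)=0$ would make $g$ constant near $1$. So $g'(1)>0$, and then $g'(z)>0$ for all $z>0$. Let $r$ be the order of vanishing of $g$ at $0$. Since $F(y,z)=g(z)y+O(y^2)$, comparing the coefficients of $y^r$ in \eqref{eq:gmult} gives $g(z)^r=g(z)$ for all $z$. Hence $r=1$.

It follows that $\sigma=g\circ S\circ g^{-1}$ is analytic on $[0,1]$. On the scale $g$, the rule $F$ is multiplication, and the condition defining $Z_2$ reads
\[
b\,\sigma(a/b)=\sigma(a)\,\sigma\bigl(\sigma(b)/\sigma(a)\bigr).
\]
This holds on a nonempty open set, hence for all $0\leq a<b<1$. At $a=0$ it gives $\sigma(\sigma(b))=b$, so $\sigma'(0)\neq0$. Differentiate in $a$ at $a=0$, divide by $\sigma'(0)$, and put $z=\sigma(b)$. The result is $1=\sigma(z)-z\sigma'(z)$ for $0<z<1$. So $\sigma$ is affine, and $\sigma(z)=1-z$.

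This proves the two identities in the theorem. With \eqref{eq:neg} and \eqref{eq:conj}, they show that $P(A)=g(\Bel(A))$ is finitely additive and satisfies \eqref{eq:cox}. $\Box$

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:counter}:}
\emph{Step 1: eighteen states.}
Let $H$ be the set of nonzero vectors $s\in\{-1,0,1\}^4$ whose coordinates sum to zero. It consists of the twelve vectors $e_i-e_j$ and the six permutations of $(1,1,-1,-1)$. For $i=1,\dots,4$, put
\[
A_i=\{s:s_i=1\},\qquad B_i=\{s:s_i=-1\},\qquad D_i=A_i\cup B_i.
\]
For $i\neq j$, each of $A_i,B_i$ meets each of $A_j,B_j$. Since $\sum_i(1_{A_i}-1_{B_i})=0$, no probability can make $A_i$ more likely than $B_i$ for every $i$.

Let $L$ be the linear space of weights $\mu\in\mathbb R^H$ with $\mu(A_i)=\mu(B_i)$ for all $i$. It contains the uniform weights. Call $X,X'\subseteq H$ \emph{twins of index $i$} if $X\setminus X'$ and $X'\setminus X$ are $A_i$ and $B_i$ in some order.

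Suppose that $X,X'$ are nonempty, $\lambda>0$, and $\mu(X)=\lambda\mu(X')$ for all $\mu\in L$. We claim that one of the following holds:
\begin{itemize}
\item $\lambda=1$, and $X,X'$ are equal or twins;
\item $\lambda=2$ and $X=D_i\supseteq X'$ for some $i$;
\item $\lambda=1/2$ and $X'=D_i\supseteq X$ for some $i$.
\end{itemize}
Indeed, $\varphi=1_X-\lambda1_{X'}$ annihilates $L$, so $\varphi(s)=v\cdot s$ for some $v\in\mathbb R^4$. Thus $\varphi$ is odd. It has at most three nonzero values, so either $\varphi=0$, which gives $X=X'$ and $\lambda=1$, or its nonzero values are $\pm r$ for a single $r>0$. In the latter case every $v_i-v_j$ lies in $\{0,\pm r\}$, so the coordinates of $v$ take exactly two values. If each were taken twice, $\varphi$ would take the value $2r$. Hence $\varphi(s)=\pm rs_i$ for some $i$. If $\lambda=1$, the sets are twins. If $\lambda\neq1$, then $\varphi$ has the distinct nonzero values $1$, $1-\lambda$ and $-\lambda$ on $X\setminus X'$, $X\cap X'$ and $X'\setminus X$. So each of $X,X'$ is one of $A_i,B_i,D_i$, and the claim follows from $\mu(A_i)=\mu(B_i)$.

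\emph{Step 2: a perturbation that is additive wherever ratios are tied.}
Put $\nu(X)=1$ if $X\cap D_i=A_i$ for some $i$, put $\nu(X)=-1$ if $X\cap D_i=B_i$ for some $i$, and put $\nu(X)=0$ otherwise. This is well defined, because a set containing $A_i$ or $B_i$ meets both $A_j$ and $B_j$ for every $j\neq i$. For the same reason $\nu(X)=0$ if $X\supseteq D_i$. Also $\nu(X)=0$ if $X\cap D_i=\varnothing$.

Call an ordered pair $(X,Y)$ of disjoint subsets of $H$ \emph{exceptional} if $\nu(X\cup Y)\neq\nu(X)+\nu(Y)$. Both members of such a pair are nonempty. Fix a strictly positive $\mu\in L$ that satisfies an equation $\mu(X)\mu(Y')=\mu(X')\mu(Y)$ only if the equation holds on all of $L$. This excludes only finitely many proper algebraic subsets of $L$.

We claim that if $(X,Y)$ is exceptional, no other pair $(X',Y')$ of disjoint nonempty sets has $\mu(X')/\mu(Y')=\mu(X)/\mu(Y)$. Suppose one does. By unique factorization of polynomials on $L$, there are two cases.

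In the first case $\mu(X)$ and $\mu(Y)$ are proportional on $L$. As $X$ and $Y$ are disjoint, Step 1 shows that they are $A_i$ and $B_i$ in some order. Then $\nu(X)+\nu(Y)=0=\nu(X\cup Y)$, a contradiction.

In the second case $\mu(X)=\lambda\mu(X')$ and $\mu(Y)=\lambda\mu(Y')$ on $L$, with the same $\lambda$. Any two of the sets $D_i$ intersect, so Step 1 forces $\lambda=1$. By symmetry we may assume that $X$ and $X'$ are twins, of index $i$. If $Y=Y'$, then $Y$ is disjoint from $D_i$, so $\nu(Y)=0$ and $\nu(X\cup Y)=\nu(X)$. If $Y$ and $Y'$ are twins, then the disjointness of $X$ and $Y$ forces their index to be $i$. In that event $\nu(Y)=-\nu(X)$ and $X\cup Y\supseteq D_i$. Either way $(X,Y)$ is not exceptional, a contradiction.

\emph{Step 3: the plausibility.}
Let $W=H\cup J$, where $J=\{1,\dots,n-18\}$ in the finite case and $J=\{1,2,\dots\}$ in the infinite case. For small $\eta>0$, extend $\mu$ to a measure on $W$ by giving weight $\eta^k$ to $k\in J$. Define
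\[
m(X)=\mu(X)+\eta\,\nu(X\cap H),\qquad \Bel(A|B)=\frac{m(A\cap B)}{m(B)}.
\]
For small $\eta$, the function $m$ is strictly increasing under inclusion, and $m(\varnothing)=0$. So $\Bel$ is a plausibility with no null states, and it satisfies \eqref{eq:conj} with $F(x,y)=xy$. Since $m(A_i)-m(B_i)=2\eta>0$ for every $i$, it is not probabilistic.

\emph{Step 4: the rule for negation.}
It remains to find $S$ whose graph contains the set
\[
\Gamma=\left\{\left(\frac{m(X)}{m(X\cup Y)},\frac{m(Y)}{m(X\cup Y)}\right):X\cap Y=\varnothing,\ X\cup Y\neq\varnothing\right\}.
\]
Call $(X\cap H,Y\cap H)$ the \emph{type} of $(X,Y)$. Pairs whose type is not exceptional give points on the line $x+y=1$. All limits below are taken as $\eta\to0$, and are uniform in $(X,Y)$.

If the type $(X_0,Y_0)$ is not $(\varnothing,\varnothing)$, the first coordinate tends to $\mu(X_0)/\mu(X_0\cup Y_0)$. If the type is $(\varnothing,\varnothing)$, the first coordinate is within $\eta$ of $0$ or $1$. By Step 2, the limit $x_\pi\in(0,1)$ for an exceptional type $\pi$ differs from that of every other type. We can therefore fix open intervals $I_\pi\ni x_\pi$, with disjoint closures in $(0,1)$, with the following property. For small $\eta$, a pair gives a first coordinate in $I_\pi$ exactly when it has type $\pi$.

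Fix an exceptional type $\pi=(X_0,Y_0)$, and let $U_0=X_0\cup Y_0$. With $t=\mu(X\cap J)$ and $t'=\mu(Y\cap J)$, the corresponding point of $\Gamma$ is
\[
(x,y)=\frac{\bigl(m(X_0)+t,\ m(Y_0)+t'\bigr)}{m(U_0)+t+t'}.
\]
It tends to $(x_\pi,1-x_\pi)$. As functions of $(t,t')\in[0,2\eta]^2$, the coordinates $x$ and $y$ have gradients tending to $\ell$ and $-\ell$, where $\ell=(\mu(Y_0),-\mu(X_0))/\mu(U_0)^2$.

Take two distinct pairs of type $\pi$, and let $k$ be the first state of $J$ on which they differ. Their values of $(t,t')$ differ by $\eta^k(e+O(\eta))$, where $e$ is one of $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,-1)$. In every case $\ell\cdot e\neq0$. So the two points have different first coordinates, and the slope of the chord between them tends to $-1$. The same is true of the chords that join these points to the points of the line $x+y=1$ above the endpoints of $I_\pi$.

Put $\psi=0$ outside the intervals $I_\pi$, and $\psi(x)=x+y-1$ for $(x,y)\in\Gamma$. By the preceding paragraph, $\psi$ is well defined and is $\kappa$-Lipschitz once $\eta$ is small. Extend it to a $\kappa$-Lipschitz function on $[0,1]$. Then $S(x)=1-x+\psi(x)$ has the properties required in the second case of the theorem.

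In the first case, $\Gamma$ is a finite subset of a strictly decreasing graph, and it contains $(0,1)$ and $(1,0)$. Choose a continuously differentiable function with negative derivative through these points. Approximate it by a polynomial in the $C^1$ norm, and restore the values on $\Gamma$ by adding a Lagrange interpolation polynomial. If the approximation is close enough, the resulting polynomial $S$ has $S'<0$ on $[0,1]$. $\Box$

\end{document}
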